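\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Gal}{{\rm Gal}}\newcommand{\Ind}{{\rm Ind}}\newcommand{\Res}{{\rm Res}}
\newcommand{\Aut}{{\rm Aut}}\newcommand{\Ext}{{\rm Ext}}
\newcommand{\sbe}{\stackrel{\rm s.b.}{\approx}}

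\title[Unique factorization for algebraic tori]{Unique factorization and stably birational classification for algebraic tori of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of the monoid of stably birational classes of algebraic $k$-tori, without any restriction on the dimension. This problem was posed by Hoshi and Yamasaki, who solved it in dimensions $3$ and $4$.
First, we give a complete system of invariants. As a consequence, an arbitrary smooth projective factor can be cancelled from a stably birational equivalence between two tori.
Second, we determine which families of $p$-parts come from a torus. It follows that every torus is stably birational to a product of $p$-primary tori.
Third, we prove that tori factor uniquely into stably indecomposable tori, up to retract rational factors, when the quaternion group $Q_8$ is not a subquotient of the splitting group. In general the obstruction is an elementary abelian $2$-group, and uniqueness fails for $Q_8\times C_{15}$.
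Finally, we reduce the equivalence problem to solvable splitting groups, and we show that two simple tori which are stably birational but not stably rational have the same splitting field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Let $k$ be a field and $L/k$ be a finite Galois extension with group $G$. We begin with the standard dictionary between $k$-tori split by $L$ and $G$-lattices (see Endo and Miyata \cite{EM75}, Colliot-Th\'el\`ene and Sansuc \cite{CTS77}, Voskresenskii \cite{Vos98}).

\begin{definition}
(1) Two integral $k$-varieties $X$ and $X'$ are {\it stably birationally $k$-equivalent}, written $X\sbe X'$, if $X\times\mathbb{P}^m$ and $X'\times\mathbb{P}^n$ are $k$-birational for some $m,n$.\\
(2) A $G$-lattice is {\it permutation} if it has the form $\bZ[X]$ for a finite $G$-set $X$. It is {\it invertible} if it is a direct summand of a permutation lattice. A lattice $F$ over $\bZ[G]$ or $\bZ_p[G]$ is {\it flabby} if $\widehat H^{-1}(H,F)=0$ for all $H\leq G$.\\
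(3) Two $G$-lattices $F$ and $F'$ are {\it similar}, written $[F]=[F']$, if $F\oplus P\simeq F'\oplus P'$ with $P,P'$ permutation.\\
(4) A {\it flabby resolution} of a $G$-lattice $M$ is an exact sequence $0\to M\to P\to F\to0$ with $P$ permutation and $F$ flabby. It exists, and the {\it flabby class} $[M]^{fl}=[F]$ depends only on $M$.
\end{definition}

\begin{theorem}[{Voskresenskii \cite{Vos74}, Saltman \cite[Theorem 3.14]{Sal84}}]\label{thVS}
Let $T$ and $T'$ be $k$-tori split by $L$, with character lattices $\widehat T$ and $\widehat T'$.\\
{\rm (i)} $T\sbe T'$ if and only if $[\widehat T]^{fl}=[\widehat T']^{fl}$.\\
{\rm (ii)} $T$ is retract $k$-rational if and only if $[\widehat T]^{fl}$ is the class of an invertible lattice.
\end{theorem}

For finite $k$ we take (ii) as the definition of retract rationality. Every flabby lattice is a quotient of a permutation lattice, so it represents the flabby class of some torus. Hence the stably birational classes of $k$-tori split by $L$ form, under products, a commutative monoid $\cT(G)$ which depends only on $G$. Its group of units $\cU(G)$ consists of the retract rational classes.

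\begin{problem}[{Hoshi and Yamasaki \cite[Section 1]{HY}}]\label{prob}
Describe the set of stably birational classes of $k$-tori. In particular, decide whether two given tori lie in the same class.
\end{problem}

Continuing the work of Kunyavskii \cite{Kun90}, Hoshi and Yamasaki \cite{HY} solved Problem \ref{prob} in dimensions $3$ and $4$. They separate classes by cohomological and $p$-adic invariants, and they identify classes by a computer search for unimodular matrices. In arbitrary dimension, the group $\cU(G)$ was studied by Dress \cite{Dre75} and Endo and Miyata \cite{EM75}, and the groups $G$ with $\cT(G)$ finite are known (see Endo and Kang \cite{EK17}). Finite generation of $\cT(G)$ was considered by Chistov \cite{Chi78}. Florence, Hoshi and Yamasaki \cite[Remark 2.9]{FHY} pointed out that no general test for the zero class was available; such a test is the subject of the recent preprint \cite{Eff}.

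In this paper we treat the whole monoid $\cT(G)$ for every finite group $G$. We use the following invariants.

A $\bZ_p[G]$-lattice is called {\it $p$-permutation} if it is a direct summand of some $\bZ_p[X]$. By the Krull--Schmidt--Azumaya theorem \cite[Theorem 6.12]{CR81}, there are finitely many indecomposable ones. Let $\Pi_p(G)$ be the free abelian group on them. Let $\cI_p(G)$ be the set of isomorphism classes of indecomposable flabby $\bZ_p[G]$-lattices which are not $p$-permutation, and put $\cI(G)=\coprod_p\cI_p(G)$. Only the primes dividing $|G|$ contribute. Fix a maximal order $\Lambda\supset\bZ[G]$ in $\bQ[G]$.

\begin{definition}\label{definv}
Let $F$ be a $G$-lattice.\\
(1) Write $F_p=F\otimes\bZ_p\simeq N_p(F)\oplus E_p(F)$, where $E_p(F)$ is $p$-permutation and $N_p(F)$ has no nonzero $p$-permutation summand. We call $N_p(F)$ the {\it $p$-part} of $F$.\\
(2) Let $\Lambda F$ be the projective $\Lambda$-module generated by $F$ in $F\otimes\bQ$. Put
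\[
\widetilde\alpha(F)=\bigl(\Lambda F,(E_p(F))_p\bigr)\in K_0(\Lambda)\oplus\bigoplus_{p\mid |G|}\Pi_p(G).
\]
Let $\fA(G)$ be the quotient of this finitely generated abelian group by the elements $\widetilde\alpha(\bZ[G/H])$, $H\leq G$. Let $\alpha(F)\in\fA(G)$ be the image of $\widetilde\alpha(F)$.\\
(3) For a torus $T$ with $[\widehat T]^{fl}=[F]$, put $N_p(T)=N_p(F)$ and $\alpha(T)=\alpha(F)$. We regard $N(T)=(N_p(T))_p$ as an element of the free commutative monoid $\mathbb{N}^{(\cI(G))}$ on $\cI(G)$.
\end{definition}

These invariants are additive and depend only on $[F]$. The $p$-part in \cite[Section 7]{HY} is a lattice over a Sylow $p$-subgroup, whereas ours retains the action of $G$. It is well defined because we discard all $p$-permutation summands, and not only the permutation ones (compare \cite[Example 7.3]{HY}).

\begin{theorem}[Main theorem 1: complete invariants]\label{main1}
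Let $T$ and $T'$ be $k$-tori split by $L$, of any dimensions. Then $T\sbe T'$ if and only if $N(T)=N(T')$ and $\alpha(T)=\alpha(T')$. This condition can be decided by an algorithm whose input is $G$, $\widehat T$ and $\widehat T'$.
\end{theorem}

\begin{theorem}[Main theorem 2: cancellation]\label{main2}
Let $T$ and $T'$ be $k$-tori. Let $Y$ be a $k$-torus or a smooth projective geometrically integral $k$-variety. If $T\times_kY\sbe T'\times_kY$, then $T\sbe T'$.
\end{theorem}

A classification must also say which invariants occur. The $p$-parts for different primes are not obviously independent, because they have to fit into a single rational representation. Let $R_\bQ(G)$ and $R_p(G)$ be the Grothendieck groups of $\bQ[G]$-modules and $\bQ_p[G]$-modules, so that $R_\bQ(G)\subset R_p(G)$. We write $\chi(U)\in R_p(G)$ for the class of $U\otimes\bQ_p$. Let $P_p(G)$ be the subgroup generated by the $\chi(U)$ with $U$ $p$-permutation, and put
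\[
\fB(G)=R_2(G)\big/\bigl(P_2(G)+R_\bQ(G)\bigr).
\]
We say that $G$ is {\it $Q_8$-free} if no subgroup of $G$ has the quaternion group $Q_8$ as a quotient. This holds, for example, when the Sylow $2$-subgroups are abelian or dihedral.

We call $T$ {\it $p$-primary} if $N_\ell(T)=0$ for all primes $\ell\neq p$. Equivalently, for each $\ell\neq p$, the torus $T$ is retract rational over the fixed field of a Sylow $\ell$-subgroup.

\begin{theorem}[Main theorem 3: existence and primary decomposition]\label{main3}
{\rm (1)} The group $\fB(G)$ is a finite elementary abelian $2$-group. It vanishes if $G$ is $Q_8$-free.\\
{\rm (2)} A family $(N_p)_p\in\mathbb{N}^{(\cI(G))}$ equals $N(T)$ for some $k$-torus $T$ split by $L$ if and only if $\chi(N_2)$ vanishes in $\fB(G)$. In particular, there is no condition at the odd primes.\\
{\rm (3)} Let $G\neq1$. Every $k$-torus $T$ split by $L$ satisfies $T\sbe\prod_{p\mid|G|}T_p$, where $T_p$ is a $p$-primary $k$-torus split by $L$. The class of $T_p$ is unique modulo $\cU(G)$.
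\end{theorem}

We call $T$ {\it stably indecomposable} if it is not retract $k$-rational and if, whenever $T\sbe T_1\times_kT_2$, one of the tori $T_1,T_2$ is retract $k$-rational. Here it makes no difference whether $T_1$ and $T_2$ are required to split over $L$ (Remark \ref{reminfl}).

\begin{theorem}[Main theorem 4: unique factorization]\label{main4}
{\rm (1)} Every $k$-torus split by $L$ which is not retract $k$-rational is stably birationally $k$-equivalent to a finite product of stably indecomposable tori split by $L$. Each stably indecomposable torus is $p$-primary for some $p$.\\
{\rm (2)} Assume that $\fB(G)=0$, e.g. that $G$ is $Q_8$-free. Then $T\mapsto N(T)$ is a bijection from the stably indecomposable classes modulo $\cU(G)$ onto $\cI(G)$. The factors in {\rm (1)} are unique up to order and modulo $\cU(G)$.\\
{\rm (3)} For $G=Q_8\times C_{15}$, there exist stably indecomposable tori $A,B,C$, pairwise distinct modulo $\cU(G)$, such that $A\times_kB\sbe C\times_kC$.
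\end{theorem}

We obtain the following answer to Problem \ref{prob}.

\begin{corollary}[The structure of $\cT(G)$]\label{corstr}
For every finite group $G$,
\[
\cT(G)\simeq\cU(G)\times\cM(G),\qquad \cM(G)={\rm Ker}\bigl\{\mathbb{N}^{(\cI(G))}\to\fB(G),\ (N_p)_p\mapsto\chi(N_2)\bigr\},
\]
and $\alpha$ embeds $\cU(G)$ into $\fA(G)$. If $G$ is $Q_8$-free, then $\cT(G)$ is the product of a finitely generated abelian group and a free commutative monoid.
\end{corollary}

The criteria of \cite{HY} are phrased in terms of intermediate fields and splitting fields. The last two theorems are counterparts in all dimensions. We call a finite group $H$ a {\it Dress group} if it has normal subgroups $H_1\leq H_2$ such that $H_1$ is a $p$-group, $H_2/H_1$ is cyclic and $H/H_2$ is a $q$-group, for some primes $p,q$. Such a group is solvable.

\begin{theorem}[Main theorem 5: reduction to solvable groups]\label{main5}
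Let $T$ and $T'$ be $k$-tori split by $L$. Then $T\sbe T'$ if and only if $T\times_kK$ and $T'\times_kK$ are stably birationally $K$-equivalent for every $k\subset K\subset L$ such that $\Gal(L/K)$ is a Dress group.
\end{theorem}

A torus is {\it simple} if $\widehat T\otimes\bQ$ is irreducible.

\begin{theorem}[Main theorem 6: splitting fields]\label{main6}
Let $T$ be a $k$-torus.\\
{\rm (1)} Among the minimal splitting fields of the tori $T'\sbe T$ there is a smallest one, $L_T$. It splits a torus $T'\sbe T$ which is isogenous to a subtorus of $T$.\\
{\rm (2)} If $T$ is simple and not stably $k$-rational, then $L_T$ is the minimal splitting field of $T$. Hence two such tori can be stably birationally $k$-equivalent only if their minimal splitting fields coincide.
\end{theorem}

\begin{example}[Dimensions $3$ and $4$]
Consider the tori $N_{3,i}$ $(1\leq i\leq15)$ and $N_{4,i}$ $(1\leq i\leq152)$ of \cite{HY}. By \cite[Section 7]{HY}, their $p$-parts over a Sylow $p$-subgroup are zero or indecomposable. A lattice whose restriction to a Sylow $p$-subgroup is permutation is $p$-permutation, so each $N_p(T)$ is also zero or indecomposable.

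By \cite[Tables 14, 15]{HY}, exactly one $p$-part is nonzero, except for the seven cases $N_{4,i}$ with $i=142,146,148,149,150,151,152$. Thus all the other tori in these lists are stably indecomposable. By Theorem \ref{main3}, each of the seven is stably birational to the product of a $2$-primary and a $3$-primary stably indecomposable torus, although its character lattice is indecomposable.
\end{example}

\begin{remark}
(1) Theorems \ref{main1} and \ref{main2} follow quickly from theorems of Roiter and Oliver, by the method which Endo and Miyata used for invertible lattices. For the decision of stable rationality, see \cite{Eff}; we claim no novelty for that case. Theorem \ref{main5} extends the induction argument of Dress \cite{Dre75} to non-invertible classes.

The main new step is Theorem \ref{thchar}, on which Theorems \ref{main3} and \ref{main4} rest. It is a $p$-adic analogue, for arbitrary finite groups, of the theorem of Ritter \cite{Rit72} and Segal \cite{Seg72} on rational representations of $p$-groups. Its proof follows Roquette's reduction to primitive modules \cite{Roq58}. The group $Q_8\times C_{15}$ is suggested by Serre's example $Q_8\times C_3$ \cite[Exercise 13.4]{Ser77}.\\
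(2) Our results concern stable equivalence only. We do not obtain a classification up to birational equivalence itself, and nothing here bears on Voskresenskii's conjecture that stably rational tori are rational. We also do not list the elements of $\cI(G)$, which is a problem about $\bZ_p[G]$-lattices.
\end{remark}

The paper is arranged as follows. Section \ref{S2} collects what we need about genera of lattices. Section \ref{S3} contains the proofs of Theorems \ref{main1} and \ref{main2}. In Section \ref{S4} we study the characters of $p$-permutation lattices. We apply this in Section \ref{S5} to prove Theorem \ref{main3}, Theorem \ref{main4} and Corollary \ref{corstr}. Theorems \ref{main5} and \ref{main6} are proved in Sections \ref{S6} and \ref{S7}.

\section{Genera of $G$-lattices and the $p$-parts}\label{S2}

Two $G$-lattices $F,F'$ are in the same {\it genus} if $F_p\simeq F'_p$ for all $p$. If $F\otimes\bQ\simeq F'\otimes\bQ$, it suffices to check this for $p\mid|G|$. A {\it projective ideal} is a lattice in the genus of $\bZ[G]$.

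\begin{theorem}[{Roiter, Jacobinski, see \cite[(31.6), (31.28)]{CR81}}]\label{thRoi}
Let $F$ and $F'$ be $G$-lattices in the same genus.\\
{\rm (i)} For any integer $n\geq1$, there is an embedding $F\subset F'$ of finite index prime to $n$.\\
{\rm (ii)} There is a projective ideal $A$ such that $F\oplus\bZ[G]\simeq F'\oplus A$.
\end{theorem}

\begin{theorem}[{Oliver \cite[Theorem 5]{Oli77}, see also \cite[Section 2]{EK17}}]\label{thOli}
Let $A$ be a projective ideal such that $\Lambda A$ and $\Lambda$ have the same class in $K_0(\Lambda)$. Then $A\oplus P\simeq\bZ[G]\oplus P$ for some permutation lattice $P$.
\end{theorem}

\begin{lemma}\label{lemglue}
Assume that $G\neq1$. Let $x\in R_\bQ(G)$, and for each $p\mid|G|$ let $L_p$ be a $\bZ_p[G]$-lattice with $\chi(L_p)=x$. Then there is a $G$-lattice $F$ with $F_p\simeq L_p$ for all $p\mid|G|$. If every $L_p$ is flabby, then $F$ is flabby.
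\end{lemma}

\begin{proof}
Non-isomorphic simple $\bQ[G]$-modules have no common constituent over $\bQ_p$. Since $x$ is the class of a module over $\bQ_p$, it is therefore the class of a $\bQ[G]$-module $V$. Embed each $L_p$ as a full lattice in $V\otimes\bQ_p$, and choose a full $G$-lattice $F_0\subset V$. Let $F$ consist of the vectors of $V$ which lie in $L_p$ for $p\mid|G|$ and in $(F_0)_p$ for all other $p$. Then $F$ has the required completions. The last assertion holds because $\widehat H^{-1}(H,F)=\bigoplus_{p\mid|G|}\widehat H^{-1}(H,F_p)$.
\end{proof}

\begin{lemma}\label{lemunit}
A torus $T$ is retract $k$-rational if and only if $N(T)=0$.
\end{lemma}

\begin{proof}
Let $[\widehat T]^{fl}=[F]$. If $F$ is invertible, then each $F_p$ is $p$-permutation. Conversely, suppose that each $F_p$ is $p$-permutation. By dualizing a flabby resolution of the dual of $F$, we get an exact sequence $0\to C\to P\to F\to0$ with $P$ permutation and $H^1(H,C)=0$ for all $H\leq G$. The group $\Ext^1_G(F,C)\otimes\bZ_p=\Ext^1_{\bZ_p[G]}(F_p,C_p)$ is a direct summand of a sum of groups $H^1(H,C_p)$, so it vanishes for every $p$. Hence the sequence splits and $F$ is invertible.
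\end{proof}

\begin{proposition}\label{propdiv}
Let $T$ and $T'$ be split by $L$. Then $T'\sbe T\times_kS$ for some $k$-torus $S$ split by $L$ if and only if $N_p(T)$ is a direct summand of $N_p(T')$ for every $p$. In particular, $N(T)=N(T')$ if and only if the classes of $T$ and $T'$ agree modulo $\cU(G)$.
\end{proposition}

\begin{proof}
Necessity follows from the additivity of $N_p$. For sufficiency we may assume that $G\neq1$. Let $F$ and $F'$ represent the two flabby classes. Choose a $G$-set $X$ such that $E_p(F)$ is a summand of $\bZ_p[X]$ for all $p\mid|G|$. Then $F'_p\oplus\bZ_p[X]\simeq F_p\oplus L_p$ with $L_p$ flabby. The class $\chi(L_p)$ lies in $R_\bQ(G)$ and is independent of $p$.

Lemma \ref{lemglue} gives a flabby lattice $E$ such that $F'\oplus\bZ[X]$ and $F\oplus E$ are in the same genus. By Theorem \ref{thRoi} (ii), $[F']=[F\oplus E\oplus A]$ for a projective ideal $A$. Take $S$ with flabby class $[E\oplus A]$. The last assertion follows from Lemma \ref{lemunit}.
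\end{proof}

\section{Proofs of Theorem \ref{main1} and Theorem \ref{main2}: invariants and cancellation}\label{S3}

\begin{proposition}\label{propsim}
Let $F$, $F'$ and $Z$ be arbitrary $G$-lattices.\\
{\rm (i)} $[F]=[F']$ if and only if $\alpha(F)=\alpha(F')$ and $N_p(F)\simeq N_p(F')$ for all $p$.\\
{\rm (ii)} If $[F\oplus Z]=[F'\oplus Z]$, then $[F]=[F']$.
\end{proposition}

\begin{proof}
(i) Only the sufficiency needs proof. Since $\alpha(F)=\alpha(F')$, there are $G$-sets $X,Y$ with $\widetilde\alpha(F\oplus\bZ[X])=\widetilde\alpha(F'\oplus\bZ[Y])$. These two lattices have isomorphic rational spans, isomorphic $E_p$ and isomorphic $N_p$ for $p\mid|G|$. Hence they are in the same genus. By Theorem \ref{thRoi} (ii),
\[
F\oplus\bZ[X]\oplus\bZ[G]\simeq F'\oplus\bZ[Y]\oplus A
\]
for a projective ideal $A$. The first components of $\widetilde\alpha$ show that $\Lambda A$ and $\Lambda$ have the same class in $K_0(\Lambda)$. Thus $[A]=0$ by Theorem \ref{thOli}, and so $[F]=[F']$.

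(ii) We may cancel $\alpha(Z)$ because $\fA(G)$ is a group. We may cancel $N_p(Z)$ by the Krull--Schmidt--Azumaya theorem. Now apply (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The criterion follows from Theorem \ref{thVS} and Proposition \ref{propsim} (i).

For the algorithm, assume that $G\neq1$, and compute flabby resolutions with cokernels $F$ and $F'$ (see \cite[Lemme 3]{CTS77}). Let $p^m\nmid|G|$. By Maranda's theorems \cite[(30.14), (30.19)]{CR81}, reduction of $\bZ_p[G]$-lattices modulo $p^m$ preserves indecomposability and reflects isomorphism. So finite calculations decompose $F_p$, $F'_p$ and all $\bZ_p[G/H]$, and compare their summands.

Consider the integer vectors $a=(a_H)$ such that
\begin{equation}\label{eqlin}
F_p-F'_p=\sum_Ha_H\,\bZ_p[G/H]\qquad(p\mid|G|)
\end{equation}
in the free abelian groups on the indecomposable lattices. This is an explicit linear system. If it has no solution, the tori are not equivalent. Otherwise let $a^0$ be a solution, and let $a^1,\dots,a^t$ be a basis of the solutions of the homogeneous system.

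Each $a^i$ gives a pair of lattices in the same genus. By exhaustive search we find a projective ideal $A_i$ for this pair as in Theorem \ref{thRoi} (ii). By the criterion, $T\sbe T'$ if and only if some solution of \eqref{eqlin} also gives an equality in $K_0(\Lambda)$. This means that the class of $A_0$ lies in the subgroup generated by the classes of $A_1,\dots,A_t$ in the locally free class group of $\Lambda$. That group is the quotient of the class group of $\bZ[G]$ by its kernel group. These finite groups, and the class of a given projective ideal, are computable by \cite{BB06} and \cite{BW09}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Tori have smooth projective compactifications over any field \cite{CTHS05}, so we may assume that $Y$ is smooth and projective. Let $X,X'$ be such compactifications of $T,T'$, and denote base change to a separable closure by a bar. The lattices $F={\rm Pic}\,\overline X$ and $F'={\rm Pic}\,\overline{X'}$ represent the flabby classes \cite[Section 4.6]{Vos98}. Since $\overline X$ is rational, ${\rm Pic}(\overline X\times\overline Y)=F\oplus{\rm Pic}\,\overline Y$, and likewise for $X'$.

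The geometric Picard module of a smooth projective geometrically integral variety is a stably birational invariant up to permutation summands \cite[Proposition 2.A.1]{CTS87}. Hence
\[
F\oplus{\rm Pic}\,\overline Y\oplus P\simeq F'\oplus{\rm Pic}\,\overline Y\oplus P'
\]
with $P,P'$ permutation. Apply ${\rm Hom}(-,\bZ)$ twice. The group ${\rm Pic}^0\,\overline Y$ is divisible by every prime different from the characteristic, and the N\'eron--Severi group is finitely generated. So ${\rm Pic}\,\overline Y$ is replaced by a lattice $Z$. Take $G$ to be a finite Galois group through which all the actions factor. Then $[F\oplus Z]=[F'\oplus Z]$, and Proposition \ref{propsim} (ii) gives $[F]=[F']$.
\end{proof}

\section{Characters of $p$-permutation lattices}\label{S4}

\begin{theorem}\label{thchar}
Let $G$ be a finite group.\\
{\rm (i)} If $p$ is odd, then $P_p(G)=R_p(G)$.\\
{\rm (ii)} We have $2R_2(G)\subset P_2(G)$.\\
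{\rm (iii)} If $G$ is $Q_8$-free, then $P_2(G)=R_2(G)$.
\end{theorem}

We use two facts from group theory. A group is {\it hyperelementary} if it has the form $C\rtimes Q$, where $Q$ is a $q$-group and $C$ is cyclic of order prime to $q$.

\begin{theorem}[{Solomon, see \cite[Theorem 8.10]{Isa76}}]\label{thSol}
The trivial character of $G$ is an integral linear combination of characters $\Ind_H^G1$ with $H$ hyperelementary.
\end{theorem}

\begin{lemma}[{see \cite[Lemma 1.4]{Ber08}}]\label{lemBer}
Let $D$ be a normal subgroup of a finite $p$-group $Q$. Suppose that $D$ contains no subgroup $C_p\times C_p$ which is normal in $Q$. Then either $D$ is cyclic, or $p=2$ and $D$ is dihedral, semidihedral or generalized quaternion of order at least $8$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thchar}]
We prove the three assertions by induction on $|G|$. The groups $P_p$ are preserved by induction and inflation, and subquotients of $Q_8$-free groups are $Q_8$-free. Let $V$ be a simple $\bQ_p[G]$-module.

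\smallskip
Step 1: reductions. By Theorem \ref{thSol}, the class of $V$ is an integral combination of the classes of $\Ind_H^G\Res_H^GV$ with $H$ hyperelementary. So we may assume that $G=C\rtimes Q$ is hyperelementary, with $Q$ a $q$-group. We may also assume that $V$ is faithful and is not induced from a proper subgroup. By Clifford's theorem, $V$ is then isotypic on every normal subgroup. An abelian normal subgroup therefore embeds in the multiplicative group of a field, so it is cyclic.

Let $C'$ be the $p'$-part of $C$. A single primitive idempotent $e\in\bZ_p[C']$ acts as the identity on $V$, and $e$ is central in $\bZ_p[G]$. The ring $W=e\bZ_p[C']$ is the ring of integers of an unramified extension $K$ of $\bQ_p$. Let $\kappa$ be its residue field. The group $C'$ embeds in $W^\times$, and hence in $\kappa^\times$.

If $q\neq p$, let $D$ be the $p$-part of $C$. If $q=p$, let $D$ be the centralizer of $C$ in $Q$. In both cases $D$ is a normal $p$-subgroup of $G$ which centralizes $C'$, and
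\begin{equation}\label{eqss}
e\bF_p[G/D]\ \text{ is semisimple.}
\end{equation}
Indeed, if $q\neq p$, then $G/D$ is a $p'$-group. If $q=p$, then $e\bF_p[G/D]$ is the skew group ring of $Q/D$ over $\kappa$. The action of $Q/D$ on $\kappa$ is faithful, so
\begin{equation}\label{eqmat}
e\bF_p[G/D]\simeq M_t(\kappa_0),\qquad t=[Q:D],\quad\kappa_0=\kappa^Q.
\end{equation}

By Lemma \ref{lemBer}, either $D$ is cyclic, or $p=q=2$ and $D$ is dihedral, semidihedral or generalized quaternion. In the first case put $Z=D$. In the second case $D$ has one or three cyclic subgroups of index $2$, so the $2$-group $Q$ normalizes one of them; call it $Z$. In both cases $Z=\langle z\rangle$ is normal in $G$.

\smallskip
Step 2: the order $\Gamma$. If $Z\neq1$, let $Z_1$ be its subgroup of order $p$ and put $\nu=\sum_{g\in Z_1}g$. If $Z=1$, put $\nu=0$. Define
\[
\Gamma=e\bZ_p[G]/(\nu),\qquad O=W[Z]/(\nu).
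\]
Then $O=W[\zeta]$, where the image $\zeta$ of $z$ is a primitive $|Z|$-th root of unity. It is a discrete valuation ring, totally ramified over $W$, with uniformizer $\pi=1-\zeta$ (or $\pi=p$ if $Z=1$). The ring $\Gamma$ is $O$-free of rank $[G:C'Z]$. Moreover $\pi\Gamma=\Gamma\pi$ lies in the Jacobson radical, and $\Gamma/\pi\Gamma=e\bF_p[G/Z]$. Since $V$ is simple and faithful, $\nu V=0$. Thus $V$ is a $\Gamma$-module. Fix a full $G$-stable $\bZ_p$-lattice $V_0\subset V$; it is a free $O$-module.

We claim that
\begin{equation}\label{eqproj}
\chi(Y)\in P_p(G)\ \text{ for every finitely generated projective $\Gamma$-module }Y.
\end{equation}
Idempotents lift from $\Gamma$ to $\bZ_p[G]$, so $Y\simeq U/\nu U$ with $U$ projective over $\bZ_p[G]$. The module $\nu U$ is zero or a direct summand of a sum of copies of $\bZ_p[G/Z_1]$. Hence $\chi(Y)=\chi(U)-\chi(\nu U)$ lies in $P_p(G)$.

\smallskip
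Step 3: the case where $D$ is cyclic. Here $\Gamma/\pi\Gamma$ is semisimple by \eqref{eqss}. So there is a projective $\Gamma$-module $Y$ with $Y/\pi Y\simeq V_0/\pi V_0$. Lift this isomorphism to a map $Y\to V_0$. It is surjective by Nakayama's lemma. It is injective because both sides are $O$-free of the same rank. By \eqref{eqproj}, the class of $V$ lies in $P_p(G)$. This completes the proof of (i).

\smallskip
Step 4: the case where $D$ is not cyclic. Now $p=q=2$ and $C'=C$. Let $E$ be the fraction field of $O$. An element of $Q$ which acts trivially on $E$ centralizes both $C$ and $Z$. It therefore lies in the centralizer of $Z$ in $D$, which is $Z$. Hence $\Gamma\otimes\bQ_2$ is a crossed product of $E$ with the group $Q/Z$ acting faithfully. So it is a simple algebra, and $V$ is its only simple module.

The kernel of $\Gamma\to e\bF_2[G/D]$ lies in the Jacobson radical, since $D$ is a normal $2$-subgroup. By \eqref{eqmat}, $\Gamma\simeq Y^{\oplus t}$ as a left module, for some projective module $Y$. Since $\Gamma$ has $O$-rank $2t$, the module $Y$ has $O$-rank $2$. Thus $Y\otimes\bQ_2$ is isomorphic to $V$ or to $V^{\oplus2}$. Together with \eqref{eqproj}, this proves (ii). It also proves (iii) unless $\dim_EV=1$.

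\smallskip
Step 5: the case where $D$ is not cyclic, $G$ is $Q_8$-free and $\dim_EV=1$. Semidihedral and generalized quaternion groups contain $Q_8$, so $D=\langle z,s\rangle$ is dihedral. Its non-central involutions form two conjugacy classes, represented by $s$ and $zs$. Both act on $V$ semilinearly with respect to the $K$-automorphism $\tau:\zeta\mapsto\zeta^{-1}$ of $E$.

By Hilbert's Theorem 90, $V^s$ is a line over $E^\tau$. Since $\zeta(1+\zeta^{-1})=1+\zeta$, we have $V^{zs}=(1+\zeta)V^s$. The quadratic extension $E/E^\tau$ is ramified, and $1+\zeta$ is a uniformizer of $E$. Hence exactly one of $s$ and $zs$ fixes a generator of the rank one $O$-module $V_0$. After renaming, it is $s$.

The property of fixing a generator of $V_0$ is preserved under conjugation by $Q$. So $Q$ preserves the $D$-conjugacy class of $s$. It follows that $Q=DQ_1$, where $Q_1$ is the centralizer of $s$ in $Q$. We have $Q_1\cap D=\langle s,c\rangle$, where $c$ is the involution of $Z$.

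Put $H=C\rtimes Q_1$. The elements $s$ and $c$ are central in $H$. The ring
\[
\Gamma_1=e\bZ_2[H/\langle s\rangle]/(1+c)
\]
is $W$-free of rank $t$. Since $H/\langle s,c\rangle\simeq G/D$, we have $\Gamma_1/2\Gamma_1\simeq M_t(\kappa_0)$. Hence $\Gamma_1$ has a projective module $Y_1$ of $W$-rank one. The proof of \eqref{eqproj}, applied to $H/\langle s\rangle$, gives $\chi(Y_1)\in P_2(H)$.

On $\Ind_H^G(Y_1\otimes\bQ_2)$, the element $e$ acts as $1$ and $c$ acts as $-1$. So this is a module over $\Gamma\otimes\bQ_2$. Its dimension over $K$ is
\[
[G:H]=|D|/4=|Z|/2=[E:K]=\dim_KV.
\]
Therefore it is isomorphic to $V$, and the class of $V$ lies in $P_2(G)$. This proves (iii).
\end{proof}

\section{Proofs of Theorem \ref{main3} and Theorem \ref{main4}: factorization of tori}\label{S5}

We may assume throughout that $G\neq1$.

\begin{proof}[Proof of Theorem \ref{main3}]
(1) follows from Theorem \ref{thchar} (ii) and (iii), because $R_2(G)$ is finitely generated.

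(2) If $[\widehat T]^{fl}=[F]$, then $\chi(N_2(T))=\chi(F_2)-\chi(E_2(F))$ lies in $R_\bQ(G)+P_2(G)$.

Conversely, choose $x\in R_\bQ(G)$ with $x-\chi(N_2)\in P_2(G)$. By Theorem \ref{thchar} (i), we also have $x-\chi(N_p)\in P_p(G)$ for odd $p$. So for each $p\mid|G|$ we can write
\[
x=\chi(N_p)+\chi(U_p)-\chi(U'_p)
\]
with $U_p,U'_p$ $p$-permutation. Choose one $G$-set $X$ such that $\bZ_p[X]\simeq U'_p\oplus U''_p$ for all these $p$. The flabby lattices $L_p=N_p\oplus U_p\oplus U''_p$ all have the same class $x+\bQ[X]\in R_\bQ(G)$. By Lemma \ref{lemglue}, there is a flabby $G$-lattice $F$ with $F_p\simeq L_p$. A torus $T$ with flabby class $[F]$ has $N_p(T)\simeq N_p$ for all $p$.

(3) Consider the family which equals $N_p(T)$ at $p$ and is zero at the other primes. It satisfies the condition in (2): trivially if $p$ is odd, and because $N(T)$ does if $p=2$. So it equals $N(T_p)$ for some torus $T_p$. By Proposition \ref{propdiv}, $T\sbe S\times_k\prod_pT_p$ with $S$ retract $k$-rational. We absorb $S$ into one of the factors. Any such decomposition has $N_p(T_p)\simeq N_p(T)$, so the uniqueness also follows from Proposition \ref{propdiv}.
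\end{proof}

\begin{proof}[Proof of Corollary \ref{corstr}]
By Proposition \ref{propsim} (ii), $\cT(G)$ embeds in its group of fractions $\cT(G)^{gp}$. By Theorem \ref{main3} (2), $N$ maps $\cT(G)$ onto $\cM(G)$. By Proposition \ref{propdiv}, the kernel of $N:\cT(G)^{gp}\to\bZ^{(\cI(G))}$ is $\cU(G)$. Hence $\cT(G)$ is the full inverse image of $\cM(G)$.

The image of $\cT(G)^{gp}$ is a subgroup of a free abelian group, so it is free, and $N$ has a section over it. This gives the product decomposition. The map $\alpha$ is injective on $\cU(G)$ by Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
By Corollary \ref{corstr}, $T$ is stably indecomposable if and only if $N(T)$ is nonzero and is not a sum of two nonzero elements of $\cM(G)$.

(1) The existence of a factorization follows by induction on the number of indecomposable summands of $N(T)$. The second assertion follows from Theorem \ref{main3} (3).

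(2) If $\fB(G)=0$, then $\cM(G)$ is the free commutative monoid on $\cI(G)$.

(3) Let $G=Q_8\times C_{15}$. The order of $2$ modulo $15$ is $4$, and $\varphi(15)=8$. So $\bZ_2[C_{15}]$ has exactly two primitive idempotents $e_1,e_2$ on whose components $C_{15}$ acts faithfully. Each component is the ring of integers $W$ of the unramified quartic extension $K$ of $\bQ_2$.

The two-dimensional irreducible representation of $Q_8$ can be realized over $\bQ(\zeta_3)$, hence over $\bQ(\zeta_{15})$. This gives a $\bQ[G]$-module $V$ of dimension $16$ with $V\otimes\bQ_2=V_1\oplus V_2$. Here $V_i$ is the two-dimensional simple module over $e_i\bQ_2[G]\simeq K[Q_8]$. Let $m_i:R_2(G)\to\bZ$ be the multiplicity of $V_i$. We claim that, for a $\bZ_2[G]$-lattice $U$ with $(e_1+e_2)U=U$,
\begin{equation}\label{eqpar}
\chi(U)=0\ \text{in }\fB(G)\iff m_1(\chi(U))\equiv m_2(\chi(U))\pmod2.
\end{equation}

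Every subgroup of $G$ has the form $H_1\times H_2$ with $H_1\leq Q_8$ and $H_2\leq C_{15}$. So $e_i\bZ_2[G/(H_1\times H_2)]$ is zero or isomorphic to $W[Q_8/H_1]$. The latter is indecomposable, being a cyclic module over the local ring $W[Q_8]$. It contains $V_i$ twice if $H_1=1$, and not at all otherwise. Hence $m_1$ and $m_2$ are even on $P_2(G)$. The absolutely irreducible constituents of $V$ are Galois conjugate and occur once each, so $m_1=m_2$ on $R_\bQ(G)$. This proves the implication $\Rightarrow$ in \eqref{eqpar}.

For the converse, the one-dimensional $K[Q_8]$-modules are integral combinations of the $K[Q_8/H_1]$ with $[Q_8:H_1]\leq2$. So they lie in $P_2(G)$. Also $2V_1,2V_2\in P_2(G)$ and $V_1+V_2\in R_\bQ(G)$. This proves \eqref{eqpar}.

Let $0\to M\to P\to F\to0$ be a flabby resolution of a full lattice $M\subset V$. Then $m_i(\chi(F_2))$ is odd. So $e_iF_2$ has an indecomposable summand $U_i$ with $m_i(\chi(U_i))$ odd. This lattice is flabby and is not $2$-permutation. Thus $U_1$ and $U_2$ are distinct elements of $\cI_2(G)$.

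By \eqref{eqpar}, the elements $2U_1$, $2U_2$ and $U_1+U_2$ lie in $\cM(G)$, while $U_1$ and $U_2$ do not. Let $A,B,C$ be tori with these three invariants. They are stably indecomposable and pairwise distinct modulo $\cU(G)$, and $N(A\times_kB)=N(C\times_kC)$. By Proposition \ref{propdiv}, we get $A\times_kB\sbe C\times_kC$ after multiplying $A$ by a retract rational torus.
\end{proof}

\section{Proof of Theorem \ref{main5}: intermediate fields}\label{S6}

Let $\Omega(G)$ be the Burnside ring. For $a\in\Omega(G)$, let $|a^H|$ be its virtual number of $H$-fixed points. A group is {\it hypoelementary} if, for some $p$, it has a normal $p$-subgroup with cyclic quotient. We use two standard results.

\begin{theorem}[{Dress \cite{Dre69}, Conlon, see \cite[Sections 80, 81]{CR87}}]\label{thDC}
{\rm (i)} For $H\leq G$ and a prime $q$, we have $|a^H|\equiv|a^{O^q(H)}|\pmod q$, where $O^q(H)$ is the smallest normal subgroup of $H$ of $q$-power index.\\
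{\rm (ii)} If finite $G$-sets $X,Y$ satisfy $|X^H|=|Y^H|$ for all hypoelementary $H\leq G$, then $\bZ[X]$ and $\bZ[Y]$ are in the same genus.
\end{theorem}

Let $a(G)$ be the Grothendieck ring of $G$-lattices with respect to direct sums and tensor products.

\begin{lemma}[{cf. Dress \cite{Dre75}}]\label{lemind}
In $a(G)$, the trivial lattice $\bZ$ is an integral linear combination of lattices $\bZ[G/H]$ with $H$ a Dress group.
\end{lemma}

\begin{proof}
Let $I\subset\Omega(G)$ be the span of the $G/H$ with $H$ a Dress group. It is an ideal, because subgroups of Dress groups are Dress groups. Let $\Theta$ be the ideal of all $a$ with $|a^H|=0$ for every hypoelementary $H$.

Step 1: $I+\Theta=\Omega(G)$. Let $\mathfrak m\supset\Theta$ be a maximal ideal. It contains the kernel of $a\mapsto|a^H|$ for some hypoelementary $H$. So $\mathfrak m=\{a:|a^H|\equiv0\bmod q\}$ for some prime $q$. By Theorem \ref{thDC} (i), we may assume that $H=O^q(H)$.

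Let $H'/H$ be a Sylow $q$-subgroup of $N_G(H)/H$. Then $H'$ is a Dress group. A conjugate of $H$ which lies in $H'$ has trivial image in $H'/H$, so it equals $H$. Hence $|(G/H')^H|=[N_G(H):H']$, which is prime to $q$. Thus $I\not\subset\mathfrak m$.

Step 2: $\Theta^2$ maps to zero in $a(G)$. By Theorem \ref{thDC} (ii) and Theorem \ref{thRoi} (ii), any two elements of $\Theta$ map to $A-\bZ[G]$ and $B-\bZ[G]$ for projective ideals $A,B$. By Theorem \ref{thRoi} (i), we may embed $A$ and $B$ in $\bZ[G]$ with coprime indices. Then the sequence
\[
0\to A\otimes B\to(A\otimes\bZ[G])\oplus(\bZ[G]\otimes B)\to\bZ[G]\otimes\bZ[G]\to0
\]
is exact, since at each prime one of the two embeddings is an isomorphism. It splits because the last term is free. Hence $(A-\bZ[G])(B-\bZ[G])=0$.

Now write $1=u+\theta$ with $u\in I$ and $\theta\in\Theta$. Then $1-\theta^2=u(2-u)$ lies in $I$ and maps to $1$ in $a(G)$.
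\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
Necessity is clear. Conversely, let $F$ and $F'$ represent the flabby classes. By Lemma \ref{lemind},
\[
F-F'=\sum_Hc_H\,\Ind_H^G\Res_H^G(F-F')\quad\text{in }a(G),
\]
where $H$ runs over the Dress subgroups. By assumption, each $\Res_H^G(F-F')$ is a difference of permutation lattices. Hence so is $F-F'$. This means that $[F\oplus Z]=[F'\oplus Z]$ for some $G$-lattice $Z$. Proposition \ref{propsim} (ii) gives $[F]=[F']$.
\end{proof}

\section{Proof of Theorem \ref{main6}: splitting fields}\label{S7}

For $H\lhd G$ and a lattice $F$, let $\Phi_H(F)$ be the module of $H$-coinvariants of $F$ modulo torsion. The functor $\Phi_H$ is additive and takes permutation lattices to permutation lattices, so it preserves similarity. Also $\Phi_{H_1}\Phi_{H_2}=\Phi_{H_1H_2}$. Recall that a $G/H$-lattice is flabby if and only if it is flabby as a $G$-lattice \cite[Lemme 2]{CTS77}.

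\begin{lemma}\label{lemdef}
Let $0\to M\to P\to F\to0$ be a flabby resolution. Suppose that $F$ is similar to a lattice $F_0$ on which $H\lhd G$ acts trivially. Then $[\Phi_H(F)]=[F]$. Moreover, there is a $G/H$-lattice $M_0$ with $[M_0]^{fl}=[F]$ and $M_0\otimes\bQ\simeq(M\otimes\bQ)^H$.
\end{lemma}

\begin{proof}
We have $[\Phi_H(F)]=[\Phi_H(F_0)]=[F_0]=[F]$. In particular $\Phi_H(F)$ is flabby. Let $M_0$ be the kernel of the surjection $\Phi_H(P)\to\Phi_H(F)$. Its flabby class is $[F]$. Its rational span is as stated, because taking coinvariants is exact over $\bQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main6}]
(1) Let $T_1$ and $T_2$ lie in the class of $T$, with minimal splitting fields $L_1$ and $L_2$. Choose $L$ splitting all three tori, and put $H_i=\Gal(L/L_i)$. Let $[\widehat T]^{fl}=[F]$. By Lemma \ref{lemdef}, $[\Phi_{H_i}(F)]=[F]$ for $i=1,2$. Therefore
\[
[\Phi_{H_1H_2}(F)]=[\Phi_{H_1}(\Phi_{H_2}(F))]=[\Phi_{H_1}(F)]=[F].
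\]
By Lemma \ref{lemdef} again, the class of $T$ contains a torus split by $L_1\cap L_2$. Hence a splitting field $L_T$ of least degree in the class is contained in all the others. The last assertion is Lemma \ref{lemdef} with $M=\widehat T$ and $H=\Gal(L/L_T)$.

(2) Let $L$ be the minimal splitting field of $T$, and put $H=\Gal(L/L_T)$. If $H\neq1$, then $(\widehat T\otimes\bQ)^H=0$, since $\widehat T\otimes\bQ$ is faithful and irreducible. Then $M_0=0$ in Lemma \ref{lemdef}, so $T$ is stably $k$-rational. This contradicts the assumption.
\end{proof}

\begin{remark}\label{reminfl}
Inflation from $G/H$ to $G$ preserves indecomposability. It preserves and reflects the properties of being flabby and of being $p$-permutation; for the latter, apply $\Phi_H$. So $\cI(G/H)\subset\cI(G)$, and $N(T)$ does not depend on the choice of $L$.

Suppose that $F$ is a flabby $G$-lattice and that $H$ acts trivially on every $N_p(F)$. Then $\Phi_H(F)_p\simeq N_p(F)\oplus\Phi_H(E_p(F))$. So $\Phi_H(F)$ is flabby and has the same $p$-parts as $F$. Hence
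\[
\cM(G/H)=\cM(G)\cap\mathbb{N}^{(\cI(G/H))}.
\]
Thus enlarging $L$ creates no new factorizations, and Theorem \ref{main4} describes factorization in the monoid of all $k$-tori.
\end{remark}

\end{document}
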